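\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{fact}[defn]{Fact}
\newtheorem{concl}[defn]{Conclusion}
\newtheorem{conv}[defn]{Convention}
\newtheorem{claim}[defn]{Claim}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{obs}[defn]{Observation}
\theoremstyle{definition}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{disc}[defn]{Discussion}

\newcommand{\tlf}{\trianglelefteq}
\newcommand{\de}{\mathcal{D}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\mci}{\mathcal{I}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\ba}{\mathfrak{B}}
\newcommand{\ma}{\mathbf{a}}
\newcommand{\mb}{\mathbf{b}}
\newcommand{\mc}{\mathbf{c}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\rstr}{\upharpoonright}
\newcommand{\vp}{\varphi}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\tp}{\operatorname{tp}}
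\newcommand{\fin}{\operatorname{fin}}

\title[Keisler's order has continuum many classes]{A short proof that Keisler's order \\ has continuum many classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Malliaris and Shelah that Keisler's order has continuum many classes and contains a copy of $\mcp(\omega)/\fin$, already among the simple unstable theories with trivial forking. We also recover their control over the separating ultrafilters. The theories are generic graphs with homomorphisms to a sequence of finite orthogonality graphs. Realizing types comes down to one averaging argument, and omitting types to one $\Delta$-system.
\end{abstract}

\maketitle

Keisler \cite{keisler} ordered the countable complete theories by declaring $T_1 \tlf T_2$ when every regular ultrafilter which saturates $T_2$ also saturates $T_1$. Shelah showed that the stable theories make up the two lowest classes \cite[Chapter VI]{Sh:c}, and for decades only finitely many classes were known. Malliaris and Shelah then found an infinite descending chain \cite{MS1050}. Incomparable theories were found under a large cardinal hypothesis (see Ulrich \cite{ulrich-nl}) and later in ZFC \cite{MS1140}. Finally, Malliaris and Shelah proved in \cite{MS} that there are $2^{\aleph_0}$ classes, as many as there can be, and that $\mcp(\omega)/\fin$ embeds in the order. The sequel \cite{MS1218} applies the same machinery to further examples.

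This paper gives a shorter proof, in ZFC. To each $A \subseteq \omega$ we attach a simple unstable theory $T_A$ with trivial forking. We show that the nonempty families of the form $\{A : \de \text{ saturates } T_A\}$ are exactly the ideals on $\omega$ containing the finite sets, and that $\de$ can be given a prescribed amount of goodness. In particular, $T_A \tlf T_B$ if and only if $A \setminus B$ is finite. The full statements are in \S\ref{s:main}.

Here is the idea. A model of $T_A$ is a generic graph whose vertices have a color at each level $n \in A$. The colors are vectors over a finite field, and adjacent vertices must have orthogonal colors. Three numbers $e_n$, $s_n$, $q_n$ govern level $n$. If $n \notin A$, then among any $q_n$ short consistent formulas, a proportion at least $1/e_n$ are jointly consistent. If $n \in A$, there are $q_n$ consistent formulas of which no $s_n+1$ are jointly consistent. Given an ideal $\mci$, we build a Boolean algebra by a finite support iteration which solves every problem that behaves in the first way at $\mci$-almost all levels. When we try to amalgamate $q_n$ conditions from a $\Delta$-system, we lose a factor $e_n$ at each coordinate of the root, and nothing elsewhere. As $q_n > s_n e_n^n$, more than $s_n$ conditions remain. For $A \notin \mci$ this is too many, and a type of $T_A$ is omitted.

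The strategy belongs to Malliaris and Shelah. From \cite{MS} we take the use of finite graphs in which small sets have common neighbors and large sets do not, the switching of levels on and off, the counting at an inactive level, the adjunction of formal solutions, and the choice of the omitted type. Forcing iterations were used to construct ultrafilters for Keisler's order by Ulrich \cite{ulrich-am}, and their relevance is noted in \cite[\S 8]{MS}. Separating problems by rates of growth is also familiar from the study of cardinal invariants, see Goldstern--Shelah \cite{GS} and Kamo--Osuga \cite{KO}. Our Definition \ref{d:tame} is a relative of the chain condition \cite[Definition 8.2]{MS} and of Kelley's intersection number \cite{kelley}.

The proof is shorter for four reasons. The theories have one sort and explicit axioms, so no random graph estimates or limits of model completions are needed. The three kinds of problems treated separately in \cite[\S 10]{MS} become instances of one notion. The iteration is presented as a poset of finite sets, and a single pass through finitely many coordinates replaces the pattern transfer property and its preservation at successor and limit stages. Lastly, one lemma gives all the positive comparisons between theories, which occupy \cite[\S 12]{MS}. Besides textbook material, we quote only Facts \ref{f:keisler} and \ref{f:exist}. Both are general statements about filters which predate \cite{MS} and are used there as well.

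\setcounter{tocdepth}{1}
\tableofcontents

\section{Notation and conventions}

\begin{conv}
Theories are countable and complete. We write $A \subseteq^* B$ if $A \setminus B$ is finite. An \emph{ideal} on $\omega$ is required to contain the finite sets, and may be all of $\mcp(\omega)$. For each element $a$ of an ultrapower $M^\lambda/\de$ we fix a representative $\langle a[t] : t < \lambda \rangle$.
\end{conv}

A filter on an infinite cardinal $\lambda$ is \emph{regular} if it contains a \emph{regularizing family}, that is, sets $W_\alpha$ $(\alpha<\lambda)$ such that each $t<\lambda$ lies in only finitely many of them.

\begin{fact}[{Keisler \cite[Corollary 2.1a]{keisler}}] \label{f:keisler}
Let $\de$ be a regular ultrafilter on $\lambda$, let $\aleph_0 \leq \mu \leq \lambda$, and let $M \equiv M'$ be structures in a countable language. Then $M^\lambda/\de$ is $\mu^+$-saturated if and only if $(M')^\lambda/\de$ is.
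\end{fact}

If these ultrapowers are $\mu^+$-saturated and $M \models T$, we call $\de$ \emph{$(\mu^+,T)$-good}. For $\mu = \lambda$ we say that $\de$ is \emph{good for $T$}. Then $T_1 \tlf T_2$ means that every regular ultrafilter which is good for $T_2$ is good for $T_1$.

\begin{defn}
A \emph{pattern} on a set $L$, in a Boolean algebra $\ba$, is a family $\bar{\mb} = \langle \mb_u : u \in [L]^{<\aleph_0} \rangle$ of elements of $\ba$ such that $\mb_\emptyset = 1$, and $\mb_v \leq \mb_u$ whenever $u \subseteq v$. A \emph{solution} of $\bar{\mb}$ is a family $\langle \mc_\alpha : \alpha \in L \rangle$ such that $\bigcap_{\alpha \in u} \mc_\alpha \leq \mb_u$ for all $u$. A filter is \emph{$\kappa$-good} if every pattern in the filter, on a set of size $<\kappa$, has a solution in the filter.
\end{defn}

This is the usual notion of goodness, since a solution is just a multiplicative refinement described by its values on singletons.

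\begin{obs} \label{o:los}
Let $\de$ be a regular ultrafilter on $\lambda$, let $L \subseteq \lambda$, and let $\{\vp_\alpha(x,\bar a_\alpha) : \alpha \in L\}$ be a type in $M^\lambda/\de$. Its \emph{\L o\'s pattern}
\[ X_u = \Big\{ t<\lambda : M \models \exists x \bigwedge_{\alpha \in u} \vp_\alpha(x,\bar a_\alpha[t]) \Big\} \]
is a pattern in $\de$. If it has a solution in $\de$, then the type is realized.
\end{obs}

\begin{proof}
The first assertion is \L o\'s's theorem. Given a solution $\langle C_\alpha \rangle$ and a regularizing family $\langle W_\alpha \rangle$, the set $u_t = \{\alpha \in L : t \in C_\alpha \cap W_\alpha\}$ is finite and $t \in X_{u_t}$. Let $d[t]$ witness this. Then $d$ realizes the type.
\end{proof}

\begin{fact}[{\cite[Theorem 8.1]{MS999}; in this form, \cite[Theorem 3.5]{parente}}] \label{f:exist}
Let $\ba$ be a complete Boolean algebra with the $\lambda^+$-c.c. and $|\ba| \leq 2^\lambda$. There is a surjective homomorphism $\jj : \mcp(\lambda) \to \ba$ such that $\de_0 = \jj^{-1}(\{1\})$ is a regular $\lambda^+$-good filter.
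\end{fact}

The next claim is the easy direction of separation of variables \cite{MS999}.

\begin{claim} \label{c:lift}
Let $\jj$ be as in $\ref{f:exist}$, let $\uu$ be an ultrafilter on $\ba$, and put $\de = \jj^{-1}(\uu)$. Then $\de$ is a regular ultrafilter. If $\langle X_u \rangle$ is a pattern in $\de$ on a subset of $\lambda$, and $\langle \jj(X_u) \rangle$ has a solution in $\uu$, then $\langle X_u \rangle$ has a solution in $\de$.
\end{claim}

\begin{proof}
Regularity holds because $\de \supseteq \de_0$. Choose $C_\alpha \in \de$ whose images solve $\langle \jj(X_u) \rangle$. The sets
\[ E_u = \lambda \setminus \bigcup_{v \subseteq u} \Big( \big(\textstyle\bigcap_{\alpha \in v} C_\alpha\big) \setminus X_v \Big) \]
form a pattern in $\de_0$, so they have a solution $\langle C'_\alpha \rangle$ in $\de_0$. Then $\langle C_\alpha \cap C'_\alpha \rangle$ solves $\langle X_u \rangle$.
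\end{proof}

\section{The theories $T_A$} \label{s:theories}

We first fix the finite graphs. They are the standard orthogonality graphs over finite fields, and they may have loops.

\begin{defn} \label{d:sizes}
Starting from $s_0 = 1$, define by recursion on $n$:
\begin{gather*}
e_n = 2^n \prod_{\ell<n} |V_\ell|, \qquad q_n = \text{the least prime greater than } s_n e_n^n, \\
V_n = \mathbb{F}_{q_n}^{\,s_n+1} \setminus \{0\}, \qquad s_{n+1} = (n+1)q_n.
\end{gather*}
For $v,v' \in V_n$ write $v \perp v'$ if $\sum_k v_k v'_k = 0$. For $i<q_n$ let $v_{n,i} = (1,i,\dots,i^{s_n}) \in V_n$.
\end{defn}

The sequence $\langle s_n \rangle$ is increasing. Moreover $s_n \geq n$, and $s_\ell \geq nq_n$ whenever $\ell > n$.

\begin{obs} \label{o:graphs} For every $n$:
\begin{enumerate}
\item given at most $s_n$ elements of $V_n$, some element of $V_n$ is orthogonal to all of them;
\item no element of $V_n$ is orthogonal to $v_{n,i}$ for more than $s_n$ values of $i$.
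\end{enumerate}
\end{obs}

\begin{proof}
A system of $s_n$ homogeneous linear equations in $s_n+1$ unknowns has a nonzero solution. A nonzero polynomial of degree at most $s_n$ has at most $s_n$ roots.
\end{proof}

\begin{defn}
Let $A \subseteq \omega$. An \emph{$A$-graph} is a loopless graph $(M,R)$ with \emph{colorings} $\chi_n : M \to V_n$ for $n \in A$, such that $R(a,b)$ implies $\chi_n(a) \perp \chi_n(b)$. The language consists of $R$ and a unary predicate ``$\chi_n(x) = v$'' for each $n \in A$, $v \in V_n$.

Call $\eta \in \prod_{n \in A} V_n$ \emph{compatible} with $Y \subseteq M$ if $\eta(n) \perp \chi_n(a)$ for all $n \in A$ and $a \in Y$. In that case, for $Y \subseteq S \subseteq M$, let
\begin{align*}
\Gamma(\eta,Y,S) = {}& \{\chi_n(x) = \eta(n) : n \in A\} \cup \{x \neq a : a \in S\} \\
& \cup \{R(x,a) : a \in Y\} \cup \{\neg R(x,a) : a \in S \setminus Y\}.
\end{align*}
Formulas of these four shapes are called \emph{basic}.
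\end{defn}

Thus the sets $\Gamma(\eta,Y,S)$ describe precisely the ways of adding one new vertex to the $A$-graph $S$.

\begin{defn} \label{d:TA}
$T_A$ consists of the axioms for $A$-graphs and, for each $k<\omega$, the following sentence. Whenever $Y \subseteq S$, $|S| \leq k$, and $\sigma \in \prod_{n \in A \cap k} V_n$ satisfies $\sigma(n) \perp \chi_n(a)$ for all $n \in A \cap k$ and $a \in Y$, there is a vertex outside $S$ which has color $\sigma(n)$ at each $n \in A \cap k$ and whose set of neighbors in $S$ is $Y$.
\end{defn}

\begin{claim} \label{c:qe}
An $A$-graph is a model of $T_A$ if and only if every $\Gamma(\eta,Y,S)$ is finitely satisfiable in it. The theory $T_A$ is consistent and complete, and eliminates quantifiers. Its nonalgebraic complete $1$-types over a set $S$ are given by the sets $\Gamma(\eta,Y,S)$.
\end{claim}

\begin{proof}
A finite part of $\Gamma(\eta,Y,S)$ is covered by the $k$-th axiom for large $k$. Conversely, given $\sigma,Y,S$ as in the $k$-th axiom, we have $|Y| \leq k \leq s_n$ for $n \geq k$. So by \ref{o:graphs}(1), $\sigma$ extends to some $\eta$ compatible with $Y$, and a finite part of $\Gamma(\eta,Y,S)$ gives the axiom.

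Any $A$-graph can be enlarged by a vertex realizing a given $\Gamma(\eta,Y,S)$, so a union of a chain yields a model. An $\aleph_0$-saturated model realizes every $\Gamma(\eta,Y,S)$ with $S$ finite. Hence the finite partial isomorphisms between two such models, the empty one included, form a back-and-forth system. The remaining assertions follow.
\end{proof}

\begin{claim} \label{c:simple}
$T_A$ is unstable, supersimple and low. Forking is trivial: $\tp(\bar a/C\bar b)$ forks over $C$ only if $\bar a$ meets $\bar b \setminus C$.
\end{claim}

\begin{proof}
Work in the monster model. Let $S$ be an infinite set of vertices with color $v_{n,0}$ at every $n \in A$, and choose $\eta$ with $\eta(n) \perp v_{n,0}$. Then $\Gamma(\eta,Y,S)$ is consistent for every $Y \subseteq S$, so $R$ has the independence property.

Let $\langle \bar b_i : i<\omega \rangle$ be indiscernible over $C$, and suppose that $\bar a$ contains no entry of $\bar b_0$ which varies along the sequence. We find $\bar a'$ with $\bar a' \bar b_i \equiv_C \bar a \bar b_0$ for all $i$. Move the constant entries of the sequence into $C$, delete repeated entries, and discard the entries of $\bar a$ lying in $C$. By indiscernibility the $\bar b_i$ are now disjoint from each other and from $C$. Adjoin to $C \cup \bigcup_i \bar b_i$ a new copy $\bar a'$ of $\bar a$, and join it to each $C\bar b_i$ as $\bar a$ is joined to $C\bar b_0$. The result is an $A$-graph, because $\bar b_i$ and $\bar b_0$ have the same colors. By \ref{c:qe} it embeds in the monster model over $C \cup \bigcup_i \bar b_i$, one vertex at a time, and $\bar a'$ is as required.

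So $\tp(\bar a/C\bar b)$ divides over $C$ only if $\bar a$ meets $\bar b \setminus C$. In particular $\tp(\bar a/B)$ does not divide over the finite set $\bar a \cap B$, so $T_A$ is supersimple and forking equals dividing. Finally, if $\{\vp(\bar x,\bar b_i) : i<\omega\}$ is inconsistent, then every solution of $\vp(\bar x,\bar b_i)$ contains a varying entry of $\bar b_i$. These entries differ for different $i$, so the set is $(|\bar x|+1)$-inconsistent. Thus $T_A$ is low.
\end{proof}

\section{Ultrapowers of models of $T_A$}

The following lemma contains all the comparisons between our theories. The point is that colors at different levels can be chosen separately.

\begin{lemma} \label{l:union}
Let $\de$ be a regular ultrafilter on $\lambda$ which is good for $T_{B_0}$ and for $T_{B_1}$. If $A \subseteq^* B_0 \cup B_1$, then $\de$ is good for $T_A$.
\end{lemma}

\begin{proof}
Let $M \models T_A$ be $\lambda^+$-saturated. For $j=0,1$ let $M_j \models T_{B_j}$ be $|M|^+$-saturated, and choose an injection $f_j : M \to M_j$ such that
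\[ \chi_n(f_j(a)) = \chi_n(a) \ \text{ for } n \in A \cap B_j, \qquad \chi_n(f_j(a)) = v_{n,0} \ \text{ for } n \in B_j \setminus A. \]
We do not ask that $f_j$ respect edges. It induces an injection of the ultrapowers with the same properties, also denoted $f_j$.

By \ref{c:qe} it suffices to realize a given $\Gamma(\eta,Y,S)$ in $M^\lambda/\de$, where $|S| \leq \lambda$. Let $\eta_j(n) = \eta(n)$ for $n \in A \cap B_j$, and choose $\eta_j(n) \perp v_{n,0}$ for $n \in B_j \setminus A$. Then $\eta_j$ is compatible with $f_j(Y)$, so some $d_j \in M_j^\lambda/\de$ realizes $\Gamma(\eta_j,f_j(Y),f_j(S))$.

Let $F$ be the finite set $A \setminus (B_0 \cup B_1)$. For $t<\lambda$ define
\[ \eta^t(n) = \begin{cases} \chi_n(d_0[t]) & \text{if } n \in A \cap B_0, \\ \chi_n(d_1[t]) & \text{if } n \in (A \cap B_1) \setminus B_0, \\ \eta(n) & \text{if } n \in F. \end{cases} \]
Let $S^t = \{a[t] : a \in S\}$. Let $Y^t$ consist of those $y \in S^t$ such that $R(d_j[t],f_j(y))$ holds for both $j$, and $\eta(n) \perp \chi_n(y)$ for all $n \in F$. Then $\eta^t$ is compatible with $Y^t$, so we may choose $d[t] \in M$ realizing $\Gamma(\eta^t,Y^t,S^t)$.

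For each $n \in A$ we have $\eta^t(n) = \eta(n)$ for $\de$-almost all $t$. If $a \in Y$, then $a[t] \in Y^t$ for almost all $t$, since $F$ is finite. If $a \in S \setminus Y$, then $\neg R(d_0,f_0(a))$, so $a[t] \notin Y^t$ for almost all $t$. Also $d[t] \notin S^t$ for all $t$. Hence $d$ realizes $\Gamma(\eta,Y,S)$.
\end{proof}

\section{Tame patterns}

We now isolate what a missing level does for the types of $T_A$. Call a set of basic formulas \emph{$n$-short} if it has at most $n$ members and mentions no coloring $\chi_\ell$ with $\ell \geq n$.

\begin{lemma} \label{l:average}
Let $M \models T_A$ and $n \notin A$. Suppose $|J| \leq q_n$, and for each $i \in J$ let $\Phi_i$ be an $n$-short set of basic formulas over $M$ which is satisfiable in $M$. Then there is $J' \subseteq J$ with $|J'| \geq |J|/e_n$ such that $\bigcup_{i \in J'} \Phi_i$ is satisfiable in $M$.
\end{lemma}

\begin{proof}
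Let $d_i \in M$ satisfy $\Phi_i$, let $S_i$ be the set of parameters of $\Phi_i$, and let $S = \bigcup_i S_i$. Choose $\sigma \in \prod_{\ell \in A \cap n} V_\ell$ and $H \subseteq S$ independently and uniformly at random. Let $J'$ be the set of $i$ such that
\[ \chi_\ell(d_i) = \sigma(\ell) \text{ for all } \ell \in A \cap n, \quad\text{and}\quad H \cap S_i = \{a \in S_i : R(d_i,a)\}. \]
As $|S_i| \leq n$, each $i$ belongs to $J'$ with probability at least $1/e_n$. Fix an outcome with $|J'| \geq |J|/e_n$.

Put $Y = H \cap \bigcup_{i \in J'} S_i$. Each $a \in Y$ is adjacent to some $d_i$ with $i \in J'$, so $\sigma(\ell) \perp \chi_\ell(a)$ for $\ell \in A \cap n$. Every other $\ell \in A$ is greater than $n$, and then $|Y| \leq nq_n \leq s_\ell$. By \ref{o:graphs}(1), $\sigma$ extends to some $\eta$ compatible with $Y$. Now $\bigcup_{i \in J'} \Phi_i$ is a finite subset of $\Gamma(\eta,Y,S)$.
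\end{proof}

\begin{conv} \label{conv:fix}
Until the end of $\S\ref{s:omit}$, fix an ideal $\mci$ on $\omega$ and cardinals $\kappa \leq \lambda$, with $\kappa$ regular and uncountable.
\end{conv}

\begin{defn} \label{d:tame}
Let $\bar{\mb}$ be a pattern on $L$. A family $F \subseteq [L]^{<\aleph_0}$ is \emph{$n$-mergeable} for $\bar{\mb}$ if, whenever $|J| \leq q_n$ and $u_i \in F$ for $i \in J$,
\[ \bigcap_{i \in J} \mb_{u_i} \ \leq\ \bigcup \big\{ \mb_{u(J')} : J' \subseteq J,\ |J'| \geq |J|/e_n \big\}, \qquad \text{where } u(J') = \bigcup_{i \in J'} u_i. \]
The pattern is \emph{tame} if $[L]^{<\aleph_0}$ is a union of fewer than $\kappa$ families $F$, for each of which $\{n : F \text{ is not $n$-mergeable}\} \in \mci$.
\end{defn}

Only finite Boolean operations occur here. So tameness is preserved by homomorphisms, and it does not depend on the subalgebra in which it is evaluated.

\begin{claim} \label{c:tame} The following patterns are tame:
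\begin{enumerate}
\item every pattern on a set of size $<\kappa$;
\item the \L o\'s pattern of a type consisting of basic formulas, in an ultrapower of a model of $T_A$ with $A \in \mci$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) A family with one member is $n$-mergeable for all $n$.

(2) Let $F_k$ be the family of those $u$ with $|u| \leq k$ such that no $\vp_\alpha$ with $\alpha \in u$ mentions a coloring $\chi_\ell$ with $\ell \geq k$. These countably many families cover all finite $u$. If $n \geq k$ and $n \notin A$, then Lemma \ref{l:average}, applied at each index $t$, says that $F_k$ is $n$-mergeable.
\end{proof}

\section{The inductive construction} \label{s:constr}

We solve tame patterns by a finite support iteration. A condition will be a finite set of pairs $(\xi,\alpha)$, and such a pair asserts that the $\alpha$-th member of the solution added at stage $\xi$ holds. For a finite set $p$ of pairs of ordinals, write
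\[ p(\xi) = \{\alpha : (\xi,\alpha) \in p\}, \qquad p \rstr \xi = \{(\zeta,\alpha) \in p : \zeta<\xi\}, \qquad \supp(p) = \{\xi : p(\xi) \neq \emptyset\}. \]
Larger sets are stronger conditions. We write $[p]$ for the image of $p$ in the Boolean completion of the poset (see \cite[Chapter 14]{jech}). The elements $[p]$ are nonzero and dense. If $[p] \cap \ma > 0$, then $[r] \leq \ma$ for some condition $r \supseteq p$.

\begin{defn} \label{d:constr}
A \emph{construction sequence} of length $\delta \leq 2^\lambda$ consists of posets $P_\xi$ with completions $\ba_\xi$ $(\xi \leq \delta)$, and patterns $\bar{\mb}^\xi$ in $\ba_\xi$ on sets $L_\xi \subseteq \lambda$ $(\xi<\delta)$, where $P_\xi$ is the set of finite $p \subseteq \xi \times \lambda$ such that for all $\zeta<\xi$,
\[ p \rstr \zeta \in P_\zeta, \qquad p(\zeta) \subseteq L_\zeta, \qquad [p \rstr \zeta] \leq \mb^\zeta_{p(\zeta)} \text{ in } \ba_\zeta. \]
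For $\alpha \in L_\xi$ put $\mc^\xi_\alpha = \bigcup \{[p] : p \in P_{\xi+1},\ \alpha \in p(\xi)\} \in \ba_{\xi+1}$.
\end{defn}

\begin{claim} \label{c:iter} In a construction sequence:
\begin{enumerate}
\item If $\zeta \leq \xi$, $p \in P_\xi$ and $p \rstr \zeta \subseteq r \in P_\zeta$, then $p \cup r \in P_\xi$. Hence $P_\zeta$ is a complete suborder of $P_\xi$, and we regard $\ba_\zeta$ as a complete subalgebra of $\ba_\xi$.
\item $\ba_\xi$ has the $\lambda^+$-c.c., and $|\ba_\xi| \leq 2^\lambda$.
\item $\langle \mc^\xi_\alpha : \alpha \in L_\xi \rangle$ is a solution of $\bar{\mb}^\xi$.
\item If $\ma \in \ba_\xi$ and $\ma \cap \mb^\xi_u > 0$, then $\ma \cap \bigcap_{\alpha \in u} \mc^\xi_\alpha > 0$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) Induct on $\xi$. Below $\zeta$, the set $p \cup r$ agrees with $r$. At $\epsilon \in [\zeta,\xi)$ its entry is $p(\epsilon)$, and its restriction to $\epsilon$ is, by induction, a condition extending $p \rstr \epsilon$.

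(2) There are only $\lambda$ possible entries at each coordinate. So by the $\Delta$-system lemma, among any $\lambda^+$ conditions there are two which agree on the intersection of their supports. Their union is a condition, by induction on its restrictions. Each element of $\ba_\xi$ is therefore a join of at most $\lambda$ elements $[p]$, and $|P_\xi|^\lambda \leq 2^\lambda$.

(3) Otherwise some $[p]$, with $p \in P_{\xi+1}$, lies below $\bigcap_{\alpha \in u} \mc^\xi_\alpha$ and is disjoint from $\mb^\xi_u$. Extending $p$ once for each $\alpha \in u$, we may assume $u \subseteq p(\xi)$. Then $[p] \leq [p \rstr \xi] \leq \mb^\xi_{p(\xi)} \leq \mb^\xi_u$, a contradiction.

(4) Take $p \in P_\xi$ with $[p] \leq \ma \cap \mb^\xi_u$. Then $p \cup (\{\xi\} \times u) \in P_{\xi+1}$.
\end{proof}

We now choose the patterns. The first $\kappa$ stages will supply the parameters of the omitted type. The \emph{Cohen pattern} is the pattern on $\{(n,i) : n<\omega,\ i<q_n\}$ with $\mb_u = 1$ if $u$ is a function, and $\mb_u = 0$ otherwise. We identify its index set with $\omega$. It is tame by \ref{c:tame}(1).

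\begin{defn} \label{d:B}
Let $\delta = 2^\lambda$, and fix pairwise disjoint sets $K_\zeta \subseteq \delta \setminus \max(\zeta,\kappa)$ of size $2^\lambda$, for $\zeta<\delta$. Define a construction sequence of length $\delta$ as follows. Once $\ba_\zeta$ is defined, let $\langle \bar{\mb}^\xi : \xi \in K_\zeta \rangle$ list, with repetitions allowed, all tame patterns in $\ba_\zeta$ on subsets of $\lambda$. By $\ref{c:iter}(2)$ there are at most $2^\lambda$ of these. At all other stages, in particular at all $\xi<\kappa$, use the Cohen pattern. Put $P = P_\delta$ and $\ba = \ba_\delta$.
\end{defn}

\begin{obs} \label{o:cohen}
Let $\alpha<\kappa$ and $n<\omega$. If $p \in P$ and $n \notin \dom(p(\alpha))$, then $p \cup \{(\alpha,(n,i))\} \in P$ for every $i<q_n$. The elements $\mc^\alpha_{n,i}$ $(i<q_n)$ form a partition of $1$.
\end{obs}

\begin{proof}
Add the pair to $p \rstr (\alpha+1)$ and apply \ref{c:iter}(1). It follows that the elements $\mc^\alpha_{n,i}$ have join $1$. They are disjoint by \ref{c:iter}(3).
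\end{proof}

\begin{claim} \label{c:uf}
There is an ultrafilter $\uu$ on $\ba$ such that:
\begin{enumerate}
\item every tame pattern in $\uu$ on a subset of $\lambda$ has a solution in $\uu$;
\item $\mc^\alpha_{n,0} \in \uu$ for all $\alpha<\kappa$ and $n<\omega$.
\end{enumerate}
\end{claim}

\begin{proof}
We choose an increasing sequence of ultrafilters $\uu_\xi$ on $\ba_\xi$, extending the union arbitrarily at limits. Given $\uu_\xi$, let $Z = \{(n,0) : n<\omega\}$ if $\xi<\kappa$. If $\xi \geq \kappa$, let $Z = L_\xi$ when $\bar{\mb}^\xi$ lies in $\uu_\xi$, and $Z = \emptyset$ otherwise. In each case $\mb^\xi_u \in \uu_\xi$ for all finite $u \subseteq Z$. So by \ref{c:iter}(4), $\uu_\xi \cup \{\mc^\xi_\alpha : \alpha \in Z\}$ extends to an ultrafilter $\uu_{\xi+1}$.

Let $\uu = \uu_\delta$; then (2) holds. A pattern as in (1) has at most $\lambda$ values, each a join of at most $\lambda$ elements $[p]$. Since $\operatorname{cf}(2^\lambda)>\lambda$, it lies in some $\ba_\zeta$ with $\zeta<\delta$. So it equals $\bar{\mb}^\xi$ for some $\xi \in K_\zeta$. It then lies in $\uu \cap \ba_\xi = \uu_\xi$, and is solved in $\uu_{\xi+1}$ by \ref{c:iter}(3).
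\end{proof}

\section{Omitting types} \label{s:omit}

We keep the algebra $\ba$ of \ref{d:B}. The next lemma is the only place where we use that the patterns $\bar{\mb}^\xi$ are tame.

\begin{lemma} \label{l:key}
Let $A \subseteq \omega$ with $A \notin \mci$, and let $\ma_\alpha$ $(\alpha<\kappa)$ be nonzero elements of $\ba$. Then there are $n \in A$, a set $J \subseteq q_n$ with $|J|>s_n$, and ordinals $\alpha_i<\kappa$ $(i \in J)$ such that
\[ \bigcap_{i \in J} \big( \ma_{\alpha_i} \cap \mc^{\alpha_i}_{n,i} \big) > 0. \]
\end{lemma}

\begin{proof}
Choose $p_\alpha \in P$ with $[p_\alpha] \leq \ma_\alpha$ and, using \ref{o:cohen}, with $\alpha \in \supp(p_\alpha)$. Since $\kappa$ is regular and uncountable, the $\Delta$-system lemma and tameness give $X \subseteq \kappa$ of size $\kappa$ such that:
\begin{enumerate}
\item[(a)] the sets $\supp(p_\alpha)$, $\alpha \in X$, form a $\Delta$-system whose root $w$ is disjoint from $X$;
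\item[(b)] for each $\xi \in w$ there is $A_\xi \in \mci$ such that $\{p_\alpha(\xi) : \alpha \in X\}$ is $n$-mergeable for $\bar{\mb}^\xi$ whenever $n \notin A_\xi$;
\item[(c)] $p_\alpha(\alpha)$ is the same finite function $f$ for all $\alpha \in X$.
\end{enumerate}
As $A \notin \mci$, there is $n \in A$ with $n \geq |w|$ and $n \notin \dom(f) \cup \bigcup_{\xi \in w} A_\xi$. Take distinct $\alpha_i \in X$ for $i<q_n$, and put
\[ p^i = p_{\alpha_i} \cup \{(\alpha_i,(n,i))\}. \]
By \ref{o:cohen} these are conditions, and $[p^i] \leq \ma_{\alpha_i} \cap \mc^{\alpha_i}_{n,i}$. We have changed neither the supports nor the entries on $w$. It remains to find a common extension of more than $s_n$ of the $p^i$.

Go through the finitely many coordinates $\xi \in \bigcup_i \supp(p^i)$ in increasing order. On reaching $\xi$ we will have $J \subseteq q_n$ and $r \in P_\xi$ such that
\[ r \supseteq p^i \rstr \xi \ \text{ for all } i \in J, \qquad |J| \geq q_n / e_n^{|w \cap \xi|}. \]
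At the first coordinate take $J = q_n$ and $r = \emptyset$. To pass $\xi$, put $u_i = p^i(\xi)$, and note that $[r] \leq \mb^\xi_{u_i}$ for all $i \in J$.
\begin{itemize}
\item If $\xi \notin w$, at most one $u_i$ is nonempty. So $[r] \leq \mb^\xi_{u(J)}$ already.
\item If $\xi \in w$, then by (b) $[r]$ meets $\mb^\xi_{u(J')}$ for some $J' \subseteq J$ with $|J'| \geq |J|/e_n$. Replace $J$ by $J'$, and extend $r$ in $P_\xi$ so that $[r] \leq \mb^\xi_{u(J)}$.
\end{itemize}
In both cases $r \cup (\{\xi\} \times u(J))$ belongs to $P_{\xi+1}$ and contains $p^i \rstr (\xi+1)$ for all $i \in J$. It serves as $r$ at the next coordinate.

After the last coordinate, $r$ extends $p^i$ for every $i \in J$, and $|J| \geq q_n/e_n^n > s_n$.
\end{proof}

\begin{concl} \label{concl}
There is a $\kappa$-good regular ultrafilter $\de$ on $\lambda$ which is $(\lambda^+,T_A)$-good for every $A \in \mci$, and is not $(\kappa^+,T_A)$-good for any $A \notin \mci$.
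\end{concl}

\begin{proof}
By \ref{c:iter}(2), Fact \ref{f:exist} gives $\jj : \mcp(\lambda) \to \ba$. Take $\uu$ from \ref{c:uf} and let $\de = \jj^{-1}(\uu)$. By \ref{c:uf}(1) and \ref{c:lift}, $\de$ is regular, and every tame pattern in $\de$ on a subset of $\lambda$ has a solution in $\de$. So $\de$ is $\kappa$-good by \ref{c:tame}(1). If $A \in \mci$, then by \ref{c:tame}(2) and \ref{o:los}, every $\Gamma(\eta,Y,S)$ with $|S| \leq \lambda$ is realized in the $\de$-ultrapower of a model of $T_A$. By \ref{c:qe}, $\de$ is good for $T_A$.

Now let $A \notin \mci$, and let $M \models T_A$ be $\aleph_1$-saturated. For each $\alpha<\kappa$ and $n \in A$, lift the finite partition $\langle \mc^\alpha_{n,i} : i<q_n \rangle$ along $\jj$ to a partition $\langle C^\alpha_{n,i} : i<q_n \rangle$ of $\lambda$. Every sequence of colors occurs in $M$, so we can choose $a_\alpha[t] \in M$ such that for all $n \in A$,
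\[ t \in C^\alpha_{n,i} \ \Longrightarrow\ \chi_n(a_\alpha[t]) = v_{n,i}. \]
By \ref{c:uf}(2), in $M^\lambda/\de$ we have $\chi_n(a_\alpha) = v_{n,0}$ for all $\alpha$ and all $n \in A$. So any $\eta$ with $\eta(n) \perp v_{n,0}$ for all $n \in A$ is compatible with $\{a_\alpha : \alpha<\kappa\}$, and $\{R(x,a_\alpha) : \alpha<\kappa\}$ is a type.

Suppose $d$ realizes it. Then $Y_\alpha = \{t : R(d[t],a_\alpha[t])\} \in \de$, so $\jj(Y_\alpha)>0$. Lemma \ref{l:key}, applied to these elements, gives $n \in A$, $J$ and $\alpha_i$ such that $\bigcap_{i \in J} (Y_{\alpha_i} \cap C^{\alpha_i}_{n,i})$ has nonzero image under $\jj$. Take $t$ in this set. Then $\chi_n(d[t]) \perp v_{n,i}$ for all $i \in J$, and $|J|>s_n$. This contradicts \ref{o:graphs}(2).
\end{proof}

\section{Main results} \label{s:main}

Recall from \ref{c:qe} and \ref{c:simple} that each $T_A$ is a countable complete theory which is unstable, simple and low, with trivial forking. The three theorems below correspond to Theorems 11.10, 11.9 and 11.3 of \cite{MS}.

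\begin{theorem} \label{t:ideals}
Let $\lambda$ be uncountable and let $\mathcal{X} \subseteq \mcp(\omega)$ be nonempty. The following are equivalent:
\begin{enumerate}
\item $\mathcal{X} = \{A : \de \text{ is good for } T_A\}$ for some regular ultrafilter $\de$ on $\lambda$;
\item $\mathcal{X}$ is an ideal containing the finite sets.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{l:union} shows that (1) implies (2). For the converse use \ref{concl} with $\mci = \mathcal{X}$ and $\kappa = \aleph_1$.
\end{proof}

\begin{rmk}
The word ``nonempty'' is needed, since on every uncountable $\lambda$ there is a regular ultrafilter which is good for no unstable theory \cite[VI.3.12, VI.4.8]{Sh:c}.
\end{rmk}

\begin{theorem} \label{t:embed}
$T_A \tlf T_B$ if and only if $A \subseteq^* B$. Thus $\mcp(\omega)/\fin$ embeds in Keisler's order. The order has exactly $2^{\aleph_0}$ classes, and has chains and antichains of that size among the simple unstable theories with trivial forking.
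\end{theorem}

\begin{proof}
If $A \subseteq^* B$, apply \ref{l:union} with $B_0 = B_1 = B$. If not, apply \ref{t:ideals} to the ideal $\{C : C \subseteq^* B\}$. The last sentence follows because $\mcp(\omega)/\fin$ has chains and antichains of size $2^{\aleph_0}$, and there are only $2^{\aleph_0}$ countable theories up to renaming symbols.
\end{proof}

\begin{theorem} \label{t:sums}
There are countable complete simple unstable theories $T^u$ with trivial forking, for $u \in [2^{\aleph_0}]^{\leq \aleph_0}$, such that:
\begin{enumerate}
\item $T^u \tlf T^v$ if and only if $u \subseteq v$;
\item for every $W \subseteq 2^{\aleph_0}$ and all $\aleph_0 < \kappa = \operatorname{cf}(\kappa) \leq \lambda$, there is a $\kappa$-good regular ultrafilter on $\lambda$ which is $(\lambda^+,T^u)$-good if $u \subseteq W$, and is not $(\kappa^+,T^u)$-good if $u \not\subseteq W$.
\end{enumerate}
\end{theorem}

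\begin{proof}
Fix almost disjoint infinite sets $A_\gamma \subseteq \omega$ for $\gamma<2^{\aleph_0}$. Let $T^u$ be the theory of a disjoint union of models of $T_\emptyset$ and of $T_{A_\gamma}$ $(\gamma \in u)$, in disjoint languages, with a unary predicate naming each summand. A model of $T^u$ consists of such summands and, if $u$ is infinite, possibly a remainder with no structure. The back-and-forth argument of \ref{c:qe} and the proof of \ref{c:simple} apply summand by summand. So $T^u$ eliminates quantifiers and is simple unstable with trivial forking.

It follows that a model of $T^u$ is $\mu^+$-saturated if and only if every summand is and, when $u$ is infinite, the remainder has more than $\mu$ elements. In a regular ultrapower on $\lambda \geq \mu$ the last requirement always holds. Indeed, list the summands as $M_k$ $(k<\omega)$, and let $\langle W_\alpha \rangle$ be a regularizing family. Given elements $a_\alpha$ $(\alpha<\lambda)$, let $u_t = \{\alpha : t \in W_\alpha\}$ and choose $d[t] \in M_{|u_t|} \setminus \{a_\alpha[t] : \alpha \in u_t\}$. Then $d$ lies in the remainder and differs from every $a_\alpha$. So for $\mu \leq \lambda$, a regular ultrafilter on $\lambda$ is $(\mu^+,T^u)$-good exactly when it is $(\mu^+,T)$-good for each summand $T$ of $T^u$.

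For (2), apply \ref{concl} to the ideal generated by the finite sets and $\{A_\gamma : \gamma \in W\}$. It contains $A_\gamma$ if and only if $\gamma \in W$. For (1), if $u \subseteq v$ then every summand of $T^u$ is a summand of $T^v$, and if $u \not\subseteq v$ we use (2) with $W = v$.
\end{proof}

\section{Further discussion}

\begin{disc}
We may take $\kappa = \lambda$ in \ref{concl}. So Theorems \ref{t:embed} and \ref{t:sums} remain true for the variant of Keisler's order in which only $\lambda$-good regular ultrafilters on $\lambda$ are allowed, as in \cite[Theorem 11.13]{MS}.
\end{disc}

\begin{disc}
The theories $T_A$ are one-sorted analogues of the theories of \cite{MS}, and we have not determined whether the two families occupy the same classes. We have also left aside the remarks on the interpretability order $\tlf^*$ in \cite[\S 12]{MS}, which are not needed for the results on Keisler's order.
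\end{disc}

\begin{disc}
The finite graphs enter only through Observation \ref{o:graphs} and the rates of growth in \ref{d:sizes}. The ultrafilter of \ref{concl} solves every tame pattern, whatever its origin. So to prove that it is good for some other theory, it suffices to check a finite statement such as Lemma \ref{l:average}; the iteration need not be revisited.
\end{disc}

\end{document}
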